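\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Non-uniqueness sets in photoacoustic tomography with direction
dependent detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Directional detectors in thermo- and photoacoustic tomography record a
combination $\partial_\nu p+\beta p$ of the pressure and its normal
derivative. We find all collections of curves in the plane on which such data
fail to determine a compactly supported initial pressure. For pressure data
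this question was answered by Agranovsky and Quinto. We prove that any arc that
is not straight gives uniqueness. If $\beta=0$, uniqueness fails exactly on
concurrent lines. If $\beta\neq0$, it fails only on one line, or on two lines
bounding a wedge of angle $\pi j/N$ with $j$ odd. For flat detectors we solve
the problem in every dimension $d$; in particular, when $\beta\neq0$, pieces of
any $d+1$ distinct hyperplanes suffice.
\end{abstract}

\section{Introduction}

In thermo- and photoacoustic tomography a short pulse of radiation is absorbed
by biological tissue and converted into an ultrasound wave. The wave is
recorded by detectors placed along a surface, and the image to be computed is
the initial pressure $f$. When the detectors integrate the pressure along
parallel lines, the problem becomes two-dimensional and the surface is replaced
by a curve. The first question about any such acquisition scheme is whether the
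data determine $f$; see the survey~\cite{KK}.

For detectors that record the pressure $p$, the answer in the plane is given by
the theorem of Agranovsky and Quinto~\cite{AQ}, which settled a conjecture of
Lin and Pinkus~\cite{LP}. A set fails to determine a compactly supported $f$ if
and only if, apart from finitely many points, it lies in a Coxeter cross, that
is, in $N$ concurrent lines making equal angles. The proof combines the
geometry of harmonic polynomials with analytic microlocal analysis. Methods
based on the finite speed of propagation were developed in~\cite{FPR,AK}; they
give geometric restrictions on non-uniqueness sets in all dimensions.

Many real detectors are sensitive to the direction of the incoming wave. Their
output is better described by a linear combination of $p$ and its normal
derivative. For this model, series solutions on a sphere were found
in~\cite{ZMH}, and formulas of backprojection type for Neumann and mixed data
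were derived in~\cite{DH1,DH2,DH3}. In these works the detectors cover the
boundary of a convex region containing the object. At a single frequency, Robin
conditions on two intersecting curves were studied in~\cite{FGJ}. To our
knowledge, no counterpart of the Agranovsky--Quinto theorem has been available
for Neumann or mixed data. That theorem cannot be applied directly: along a
curved arc the normal varies, and the measurement no longer commutes with the
wave operator.

In this paper we describe the non-uniqueness sets for the data
$\partial_\nu p+\beta p$, for every real constant $\beta$. We treat arbitrary
collections of arcs in the plane (Theorems~\ref{T:straight} and~\ref{T:plane})
and arbitrary collections of flat detectors in $\R^d$ (Theorem~\ref{T:flat} and
Corollary~\ref{T:count}). The three kinds of data behave differently. For
pressure data the exceptional lines must make rational angles. For Neumann data
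the angles are arbitrary. For mixed data there can be at most two lines, and
their angle is subject to a parity condition.

\section{Preliminaries}

\subsection{Formulation of the problem}

The speed of sound is taken to be 1. The pressure then satisfies
\begin{equation}
p_{tt}=\Delta p\ \text{ in }(0,\infty)\times\R^d,\qquad p(0,x)=f(x),\qquad
p_t(0,x)=0, \notag
\end{equation}
where $f\in C_c^\infty(\R^d)$ is real valued. As in~\cite{AQ}, nothing is
assumed about the position of the support relative to the detectors. Fix
$\beta\in\R$. A point $x$ together with a unit vector $\nu$ will be called
\emph{silent} for $f$ if
\begin{equation}
(\partial_\nu+\beta)p(t,x)=0\quad\text{for all }t>0. \notag
\end{equation}

An \emph{arc} is a $C^1$ curve in $\R^2$, parametrized by an open interval with
non-vanishing velocity and equipped with a continuous unit normal $\nu$. A
\emph{flat patch} is a non-empty open subset of a hyperplane in $\R^d$,
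equipped with a constant unit normal. An arc or a patch is silent if all its
points are. A non-empty collection of arcs or patches is a
\emph{non-uniqueness set} if all its members are silent for the same
$f\not\equiv0$. Our goal is to describe these collections.

Let $M(r,x)$ be the mean of $f$ over the sphere of radius $r$ centered at $x$.
Following~\cite{LP,AQ}, we also use the polynomials
\begin{equation}
Q_k(x)=\int_{\R^d}|x-y|^{2k}f(y)\,dy,\qquad k=0,1,2,\dots \notag
\end{equation}
The wave vanishes at a point for all times if and only if all spherical means
of its initial pressure vanish at that point~\cite{AQ,KK}. We apply this fact
to the initial pressure $(\partial_\nu+\beta)f$, with $\nu$ frozen. By the
Weierstrass theorem, each of the following conditions is then equivalent to the
silence of $(x,\nu)$:
\begin{align}
(\partial_\nu+\beta)M(r,x)&=0\quad\text{for all }r>0,\label{E:M}\\
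(\partial_\nu+\beta)Q_k(x)&=0\quad\text{for all }k\geq0.\label{E:Q}
\end{align}

\subsection{Outline of the approach}

The main task is to prove that a silent arc is straight. Let $c$ be the center
of the smallest closed ball containing the support of $f$. In
Section~\ref{S:far} we use (\ref{E:M}) to show that an analytic silent curve
going to infinity at both ends must pass through $c$. In Section~\ref{S:alg} we
use (\ref{E:Q}) to continue a silent arc to a complex algebraic curve, and we
prove that all its branches at infinity are real and unramified. If there are
$n$ of them, the curve passes $n$ times through $c$. A suitable affine function
then has more zeros than poles on the curve, so the curve is a line.

On a flat patch, silence means that $(\partial_\nu+\beta)f$ is odd under a
reflection. In Section~\ref{S:flat} we find when several such conditions are
compatible. The obstruction comes from the complex zeros of the Laplace
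transform of $f$. When it is absent, invisible functions are obtained from
alternating sums over a reflection group.

\section{Silent curves and farthest points\label{S:far}}

In this section and the next one, $d=2$ and $f\not\equiv0$.

\subsection{The farthest distance}

Put $K=\supp f$ and
\begin{equation}
\rho(x)=\max_{y\in K}|x-y|,\qquad
E(x)=\left\{\frac{x-y}{\rho(x)}:\ y\in K,\ |x-y|=\rho(x)\right\}. \notag
\end{equation}
The function $\rho$ is positive and 1-Lipschitz, and it tends to infinity with
$|x|$. Since $\rho^2-|x|^2$ is convex, $\rho$ has a unique minimum point, which
is $c$. The set $E(x)$ consists of unit vectors and has the following
properties.
\begin{enumerate}
\item[(a)] If $e\in\conv E(x)$, then $\rho(x')\geq\rho(x)+e\cdot(x'-x)$ for all
$x'$. In particular, $0\in\conv E(x)$ implies $x=c$.
\item[(b)] If $x^{(j)}\to x$, $e^{(j)}\in E(x^{(j)})$ and $e^{(j)}\to e$, then
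$e\in E(x)$.
\item[(c)] If $e\in E(x)$ and $\tau>0$, then $E(x+\tau e)=\{e\}$.
\end{enumerate}
Indeed, (a) follows from $|x'-y|\geq e\cdot(x'-y)$, and (b) from the
compactness of $K$. For (c), note that $|x+\tau e-y|\leq\tau+\rho(x)$ on $K$,
with equality exactly when $x-y=\rho(x)e$.

Clearly $M(r,x)=0$ for $r\geq\rho(x)$. We need a converse, whose proof is the
standard step in Helgason's support theorem~\cite{Helg}.

\begin{proposition}
\label{T:support}Let $r_*>0$. If $M(r,x)=0$ for all $r>r_*$ and all $x$ in an
open set $O$, then $\rho\leq r_*$ in $O$.
\end{proposition}

\begin{proof}
Consider the polynomials $P$ such that $\int\phi(|x-y|^2)P(y)f(y)\,dy=0$ for
all $x\in O$ and all smooth $\phi$ vanishing on $(-\infty,r_*^2]$. They form a
linear space containing~1. Replacing $\phi$ by its primitive and
differentiating in $x_j$, we see that this space contains $y_jP$ together with
$P$. It therefore contains all polynomials, and $\phi(|x-\cdot|^2)f=0$.
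\end{proof}

\subsection{A domain of dependence argument}

The next statement says that the farthest points cannot all lie strictly on one
side of the tangent line. The idea of treating a silent curve as a wall comes
from~\cite{FPR,AK}, where it is applied to nodal sets and nearest points.

\begin{proposition}
\label{T:sides}Let $\Gamma$ be a smooth silent arc and $x_0\in\Gamma$. For
either unit normal $\mathbf{n}$ to $\Gamma$ at $x_0$ there is $e\in E(x_0)$
with $e\cdot\mathbf{n}\geq0$.
\end{proposition}

\begin{proof}
Suppose that $e\cdot\mathbf{n}<0$ for all $e\in E(x_0)$, and put
$\rho_0=\rho(x_0)$. A short piece of $\Gamma$ divides a small disc $B(x_0,R)$
into two parts. Let $D$ be the part into which $\mathbf{n}$ points. After
decreasing $R$, we can find $\delta\in(0,1)$ such that
\begin{equation}
\rho(x)\leq\rho_0+(1-\delta)|x-x_0|,\qquad x\in D. \label{E:slope}
\end{equation}
Indeed, (a) gives $\rho(x)-\rho_0\leq e\cdot(x-x_0)$ for $e\in E(x)$. If
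(\ref{E:slope}) failed for all $R$ and $\delta$, then along some sequence
$x\to x_0$ in $D$ the vectors $e$ and $(x-x_0)/|x-x_0|$ would have a common
limit. This limit would belong to $E(x_0)$ by (b), and its scalar product with
$\mathbf{n}$ would be non-negative.

Choose $0<\varepsilon<\min(\delta R,\rho_0)$ and set
\begin{equation}
r_1=\rho_0-\varepsilon,\qquad r_2=r_1+\varepsilon/\delta,\qquad
D_r=D\cap B(x_0,r-r_1),\quad r_1<r\leq r_2. \notag
\end{equation}
By (\ref{E:slope}), $\rho\leq r_2$ in $D_{r_2}$. Hence $M(r,x)=0$ for
$x\in D_{r_2}$ and $r\geq r_2$.

The circular means satisfy the Darboux equation $M_{rr}+r^{-1}M_r=\Delta M$.
Let $\chi$ be the signed distance to $\Gamma$, with $\partial_\nu\chi=1$ on
$\Gamma$, and let $U=e^{\beta\chi}M$. Then $\partial_\nu U=0$ on $\Gamma$ by
(\ref{E:M}), and
\begin{equation}
|U_{rr}-\Delta U|\leq C(|U|+|U_r|+|\nabla U|). \notag
\end{equation}
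Consider the energy
$\mathcal{E}(r)=\int_{D_r}(U^2+U_r^2+|\nabla U|^2)\,dx$. Denote by $\Sigma_r$
the circular part of $\partial D_r$, and by $\nu'$ its outer normal. Green's
formula gives
\begin{align*}
\mathcal{E}'(r)&=\int_{\Sigma_r}\left(U^2+U_r^2+|\nabla U|^2
+2U_r\partial_{\nu'}U\right)dl
+2\int_{D_r}U_r(U+U_{rr}-\Delta U)\,dx\\
&\geq-C'\mathcal{E}(r).
\end{align*}
Since $\mathcal{E}(r_2)=0$, the energy vanishes on $(r_1,r_2]$. Thus $M(r,x)=0$
for all $r>\rho_0-\varepsilon/2$ and $x\in D\cap B(x_0,\varepsilon/2)$. By
Proposition~\ref{T:support}, $\rho\leq\rho_0-\varepsilon/2$ on this set. This
contradicts the continuity of $\rho$ at $x_0$.
\end{proof}

Now parametrize a smooth silent arc by its length $s$, and put $T=x'(s)$ and
$h(s)=\rho(x(s))$. The function $h$ is 1-Lipschitz. At any point where it is
differentiable, (a) shows that $e\cdot T=h'$ for every $e\in E(x(s))$. At most
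two unit vectors have this property, and Proposition~\ref{T:sides} yields
\begin{equation}
E(x(s))=\left\{h'T+\sqrt{1-h'^2}\,\nu,\ \ h'T-\sqrt{1-h'^2}\,\nu\right\}.
\label{E:pair}
\end{equation}
In particular, $h'T\in\conv E(x(s))$. We substitute this vector in (a) and use
the relation $T(s)\cdot(x(s+\tau)-x(s))=\tau+O(|\tau|^3)$. The result is
\begin{equation}
h(s+\tau)+h(s-\tau)-2h(s)\geq-C|\tau|^3 \notag
\end{equation}
for almost every $s$, with $C$ locally uniform. Dividing by $\tau^2$ and
letting $\tau\to0$, we get $h''\geq0$ in the sense of distributions. This
proves

\begin{proposition}
\label{T:convex}Along a smooth silent arc, $\rho$ is a convex function of the
arc length, and (\ref{E:pair}) holds almost everywhere.
\end{proposition}

\subsection{Unbounded silent curves}

The curves produced in Section~\ref{S:alg} are not known in advance to be free
of cusps. We therefore allow the velocity to vanish.

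\begin{proposition}
\label{T:center}Let $x(t)$ be a real analytic map of an open interval into
$\R^2$, which is injective outside a finite set and tends to infinity at both
ends. Suppose that near each $t$ with $x'(t)\neq0$ the curve is silent for one
of its two orientations. Then it passes through $c$.
\end{proposition}

\begin{proof}
Let $\rho(x(t))$ attain its minimum at $t_0$, and put $x_0=x(t_0)$. The values
of $t$ on the two sides of $t_0$ give two half-branches issuing from $x_0$. If
they are short enough, they are smooth and disjoint except at $x_0$. By
analyticity their unit tangents, directed away from $x_0$, have limits $T_1$
and $T_2=\pm T_1$ at $x_0$.

Let $h_j(s)$ be the value of $\rho$ on the $j$th half-branch at arc length $s$
from $x_0$. It is convex and has a minimum at $s=0$. Hence $h_j'(s)$ tends to
some $\kappa_j\in[0,1]$ as $s\to0$. By (\ref{E:pair}) and (b),
\begin{equation}
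\kappa_jT_j\in\conv E(x_0),\qquad j=1,2. \notag
\end{equation}
If $T_2=-T_1$, then $0\in\conv E(x_0)$, and $x_0=c$.

It remains to exclude the case $T_1=T_2=T$. If $\kappa_j=1$, then
$h_j'\equiv1$ by convexity. The point at arc length $s$ is then at distance at
least $s$ from $x_0$, so this half-branch is a segment in the direction $T$.
This cannot happen for both half-branches, and we may assume that $\kappa_1<1$.

For almost every small $s$, formula (\ref{E:pair}) supplies two vectors at the
corresponding point of the first half-branch. Their components orthogonal to
$T$ have opposite signs and are bounded away from zero. Both half-branches are
graphs over the axis of $T$, with slopes $o(1)$ and heights $o(s)$. Therefore
the ray along one of these two vectors, say $e$, crosses the second half-branch
transversally at a point $x'$ different from $x_0$ and from the origin of the
ray. By (c), $E(x')=\{e\}$. This contradicts Proposition~\ref{T:sides}.
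\end{proof}

\section{Continuation of a silent arc\label{S:alg}}

We use the coordinates $z=x_1+ix_2$ and $w=x_1-ix_2$, so that
$\Delta=4\partial_z\partial_w$. In these coordinates
\begin{equation}
Q_k=\sum_{j,j'}\binom{k}{j}\binom{k}{j'}m_{jj'}\,z^{k-j}w^{k-j'},\qquad
\Delta Q_k=4k^2Q_{k-1}, \label{E:Qk}
\end{equation}
where $m_{jj'}=\int(-z)^j(-w)^{j'}f\,dx$. Not all of these moments vanish, so
some $Q_k$ is not constant. Let $u$ be the first non-constant $Q_k$, and let
$v$ be the next polynomial, normalized so that $\Delta v=4u$. Since $\Delta u$
is constant,
\begin{equation}
u=\alpha zw+A(z)+\bar A(w). \notag
\end{equation}
Here $\alpha$ is real, $A$ is a polynomial, and $\bar A$ has the conjugate
coefficients. We assume from now on that a silent arc exists. If $\beta\neq0$,
then (\ref{E:Q}) forces every constant $Q_k$ to be zero, and hence $\alpha=0$.

\subsection{An algebraic curve}

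\begin{proposition}
\label{T:algebraic}Every silent arc has a subarc contained in an algebraic
curve.
\end{proposition}

\begin{proof}
Let $V=u\nabla v-v\nabla u$ and $J=\det(\nabla u,\nabla v)$. On the arc,
(\ref{E:Q}) gives $V\cdot\nu=0$ and $J=\pm\beta\,V\cdot T$. So the polynomial
$J^2-\beta^2|V|^2$ vanishes there.

Suppose that $\beta\neq0$. Then $u$ is harmonic and $v$ is not, so
$V\not\equiv0$. Since $2J=\partial_1V_2-\partial_2V_1$, the degree of $J$ is
smaller than that of $V$. Our polynomial is therefore not identically zero.

The only remaining case is $\beta=0$ and $J\equiv0$. Then $v=F(u)$ on some open
set, and
\begin{equation}
F''(u)|\nabla u|^2+F'(u)\Delta u=4u. \notag
\end{equation}
As $\Delta u$ is constant and $u$ is not, $F''\not\equiv0$. Hence
$|\nabla u|^2$ is a function of $u$ on an open set, and the polynomial
$\det(\nabla u,\nabla|\nabla u|^2)$ vanishes identically. This means that the
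gradient lines of $u$ are straight. The arc either lies in $\{\nabla u=0\}$ or
contains a piece of a gradient line.
\end{proof}

After shrinking the subarc, we may assume that it consists of smooth points of
one irreducible complex curve $\mathcal{C}$. This curve has infinitely many
real points, so it coincides with its conjugate. We are going to prove that
$\mathcal{C}$ is a line. If $\alpha\neq0$ and $\deg A\leq1$, then $\beta=0$ and
$u$ is radial about some point; the claim then follows from $\partial_\nu u=0$.
We may thus assume that
\begin{equation}
A(z)=az^l+\text{lower order terms},\qquad a\neq0,\qquad l\geq1,\qquad
l\geq2\ \text{ if }\alpha\neq0. \label{E:A}
\end{equation}

We use the following standard facts on algebraic curves (for the normalization
and Puiseux series see~\cite{Fischer}). The normalization of the projective
closure of $\mathcal{C}$ is a compact connected Riemann surface $X$. The
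coordinates $x_1,x_2$ are meromorphic on $X$, and the map $(x_1,x_2)$ is
injective outside a finite set. Conjugation lifts to an antiholomorphic
involution of $X$, whose fixed set $X_{\R}$ is a finite union of disjoint
analytic circles. A point of $X$ where $x_1$ or $x_2$ has a pole will be called
a \emph{point at infinity}.

For a polynomial $Q$ put $\mathcal{D}Q=Q_z\,dz-Q_w\,dw$. Along a real arc,
$\mathcal{D}Q=\pm i\,\partial_\nu Q\,ds$ and $ds^2=dz\,dw$. Condition
(\ref{E:Q}) on our subarc can therefore be written as
\begin{equation}
\mathcal{D}Q_k=Q_k\,\omega\quad(k\geq0),\qquad\omega^2=-\beta^2\,dz\,dw.
\label{E:omega}
\end{equation}
If $\beta=0$, then $\omega=0$. If $\beta\neq0$, then $u$ does not vanish
identically on the subarc, since otherwise this harmonic polynomial would have
zero Cauchy data. In that case $\omega=\mathcal{D}u/u$. In both cases $\omega$
extends to a meromorphic differential on $X$, and (\ref{E:omega}) holds on all
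of $X$. In particular, on any regular arc traced by $X_{\R}$ we have
$\omega=\pm i\beta\,ds$ with a constant sign. Every such arc is thus silent for
one of its orientations.

\subsection{Directions at infinity}

\begin{proposition}
\label{T:direction}At every point at infinity, $w/z$ tends to a number of
modulus~1.
\end{proposition}

\begin{proof}
Equations (\ref{E:omega}) keep their form if we exchange $z$ and $w$ and change
the sign of $\omega$. So we may assume that $z$ has a pole and that $w/z$ has a
finite limit $\lambda$. Then $dw/dz\to\lambda$ as well. Since
$\mathcal{D}(zw)=o(z)\,dz$, assumption (\ref{E:A}) gives
\begin{equation}
\mathcal{D}u=l\left(a-\bar a\lambda^l+o(1)\right)z^{l-1}dz. \label{E:Du}
\end{equation}
If $\beta=0$, then $\mathcal{D}u=0$, and $|\lambda|=1$.

Let $\beta\neq0$, so that $u=(a+\bar a\lambda^l+o(1))z^l$. If $\lambda\neq0$,
then $\omega/dz$ has a finite non-zero limit. The equation
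$\mathcal{D}u=u\omega$ forces $a+\bar a\lambda^l=0$, and again $|\lambda|=1$.

It remains to exclude $\lambda=0$. In this case (\ref{E:omega}) and
(\ref{E:Du}) give $\omega\sim l\,dz/z$ and $dw\sim-(l/\beta)^2dz/z^2$. Thus $w$
has a finite limit $w_0$, and
\begin{equation}
w-w_0\sim\frac{l^2}{\beta^2z},\qquad\frac{dw}{w-w_0}\sim-\frac{dz}{z}. \notag
\end{equation}
Write $LQ=(\mathcal{D}Q-Q\omega)/(dz/z)$. For a monomial $Q=z^j(w-w_0)^{j'}$ we
obtain
\begin{equation}
LQ=(j+j'-l+o(1))\,Q. \label{E:monomial}
\end{equation}
Since $v_{zw}=A(z)+\bar A(w)$, there are polynomials $A_1,B_1,F,G$ such that
\begin{equation}
v=(w-w_0)A_1(z)+zB_1(w)+F(z)+G(w),\qquad A_1'=A,\quad B_1'=\bar A,\quad
B_1(w_0)=0. \notag
\end{equation}
By (\ref{E:monomial}), $L$ maps the first term to $(C+o(1))z^l$, where
$C=2al^2/((l+1)\beta^2)\neq0$. It maps the second and the fourth terms to
bounded functions. If $\deg F\leq l$, then $LF=o(z^l)$. If $\deg F>l$, then
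$LF$ has exact order $z^{\deg F}$. In either case $Lv\not\equiv0$, contrary to
(\ref{E:omega}).
\end{proof}

\subsection{Branches at infinity}

Fix a point at infinity. By Proposition~\ref{T:direction}, after a real
rotation we have $w/z\to1$ there, that is, $x_2=o(x_1)$. Choose a local
coordinate $t$ on $X$ with $x_1=t^{-b}$, $b\geq1$. Then $x_2=\varphi(x_1)$,
where $\varphi$ is a convergent series in descending powers of $x_1^{1/b}$,
with all exponents less than~1. Equations (\ref{E:omega}) become
\begin{equation}
\mathcal{F}_k(x_1,\varphi,\varphi')=0,\qquad k\geq0, \label{E:ode}
\end{equation}
where
\begin{equation}
\mathcal{F}_k(x_1,x_2,\eta)=\partial_2Q_k-\eta\,\partial_1Q_k
+\beta'Q_k\sqrt{1+\eta^2}. \notag
\end{equation}
Here $\beta'=\pm\beta$ does not depend on $k$, and the root equals 1 at
$\eta=0$.

Let us show that, for a fixed $\beta'$, system (\ref{E:ode}) has at most one
solution of this kind. Suppose that $\varphi_1$ and $\varphi_2$ are two
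distinct solutions. Their difference $\psi$ has a leading exponent $\gamma<1$,
so that $x_1\psi'/\psi\to\gamma$ as $x_1\to+\infty$. Subtracting the equations
gives
\begin{equation}
\langle\partial_2\mathcal{F}_k\rangle
+\frac{\gamma+o(1)}{x_1}\,\langle\partial_\eta\mathcal{F}_k\rangle=0.
\label{E:linear}
\end{equation}
The brackets denote the average over the segment joining
$(\varphi_1,\varphi_1')$ to $(\varphi_2,\varphi_2')$. On this segment
$x_2=o(x_1)$ and $\eta=o(1)$ uniformly.

If $\beta\neq0$, we take $k$ such that $Q_k=u$. The proof of
Proposition~\ref{T:direction} shows that $a+\bar a=0$, so the leading part of
$u$ is $\kappa\,\mathrm{Im}\,z^l$ with $\kappa\neq0$. Consequently
\begin{equation}
\langle\partial_2\mathcal{F}_k\rangle=(\beta'\kappa l+o(1))\,x_1^{l-1},\qquad
\langle\partial_\eta\mathcal{F}_k\rangle=o(x_1^l), \notag
\end{equation}
which contradicts (\ref{E:linear}).

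If $\beta=0$, we use all values of $k$. Let $m$ be the lowest order of a
non-zero moment of $f$, and let $H_k$ be the sum of the terms in (\ref{E:Qk})
with $j+j'=m$. It is homogeneous of degree $n_k=2k-m$, and the other terms of
$Q_k$ have lower degree. Moreover, $\Delta H_k=4k^2H_{k-1}$, and
$H_k\not\equiv0$ for $k\geq m$. By (\ref{E:Qk}), the value
\begin{equation}
q(k)=H_k(1,0) \notag
\end{equation}
at the point $x=(1,0)$ is a polynomial in $k$ of degree at most $m$.

The leading term of (\ref{E:ode}) gives $\partial_2H_k(1,0)=0$ for all $k$. It
follows that $q\not\equiv0$; otherwise the first non-zero $H_k$ would be a
harmonic polynomial with zero Cauchy data on the $x_1$-axis. The coefficient of
$x_1^{n_k-2}$ in (\ref{E:linear}) gives
$\partial_2^2H_k(1,0)=\gamma\,n_k\,q(k)$. We also have
$\partial_1^2H_k(1,0)=n_k(n_k-1)q(k)$. Adding these identities, we obtain
\begin{equation}
4k^2q(k-1)=n_k(n_k-1+\gamma)\,q(k). \notag
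\end{equation}
Hence
\begin{equation}
\deg q=\lim_{k\to\infty}k\left(\frac{q(k)}{q(k-1)}-1\right)
=m+\frac{1-\gamma}{2}>m, \notag
\end{equation}
which is again a contradiction.

So the solution $\varphi$ is unique. However, conjugating its coefficients
produces a solution of the same system, and so does replacing $t$ by
$e^{2\pi i/b}t$. Therefore $\varphi$ has real coefficients and integer
exponents. Since $(x_1,x_2)$ is injective outside a finite subset of $X$, we
must have $b=1$. Small real values of $t$ then give points of $X_{\R}$. We have
arrived at the following

\begin{proposition}
\label{T:infinity}Every point at infinity belongs to $X_{\R}$, and the poles of
$x_1$ and $x_2$ on $X$ are simple.
\end{proposition}

\subsection{Counting zeros and poles}

Let $n\geq1$ be the number of points at infinity. By
Proposition~\ref{T:infinity}, they cut the circles of $X_{\R}$ on which they
lie into $n$ open intervals. Each interval satisfies the hypotheses of
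Proposition~\ref{T:center}. Thus at least $n$ distinct points of $X$ are mapped
to $c=(c_1,c_2)$.

Use the rotated coordinates associated above with one of the points at
infinity. The function $x_2-c_2$ has no pole at that point, since the exponents
of $\varphi$ are integers less than~1. So it has at most $n-1$ poles on $X$,
all of them simple, and at least $n$ zeros. It must vanish identically, and
$\mathcal{C}$ is a line through $c$.

This argument applies to every subarc of a given silent arc. Hence the tangent
line passes through $c$ at a dense set of points of the arc, and by continuity
at all of them. The polar angle about $c$ is then locally constant wherever
$x\neq c$. Since the velocity is continuous and does not vanish, the arc also
keeps its direction when it passes through $c$. This establishes

\begin{theorem}
\label{T:straight}Let $\beta\in\R$ and $f\in C_c^\infty(\R^2)$, $f\not\equiv0$.
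If $\partial_\nu p+\beta p$ vanishes on an arc for all $t>0$, then this arc
lies on a straight line through the center of the smallest disc containing the
support of~$f$.
\end{theorem}

\section{Flat detectors\label{S:flat}}

In this section the dimension $d\geq2$ is arbitrary.

\subsection{Reduction to odd functions}

Consider a flat patch in a hyperplane $\Pi$, and let
$g=(\partial_\nu+\beta)f$. The data on the patch are the values of the wave
with initial pressure $g$. They vanish if $g$ is odd with respect to $\Pi$. The
converse is classical, and we recall the argument. Let $\Pi=\{x_d=0\}$. If the
patch is silent, then for every $\tau>0$ the convolution $e^{-\tau|x|^2}*g$
vanishes on the patch, and by analyticity on $\Pi$. The Fourier transform along
$\Pi$ gives $\int e^{-\tau y_d^2}\hat g(\xi',y_d)\,dy_d=0$ for all $\tau>0$.
So the even part of $g$ is zero.

The supports of $f$ and $g$ have the same convex hull. Indeed,
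$\supp g\subset\supp f$. If $x\notin\conv\supp g$, then one of the two rays
from $x$ in the directions $\pm\nu$ misses $\supp g$. Along this ray $f$ solves
a homogeneous first order equation and vanishes far away, so $f(x)=0$. If $g$
is odd, the common hull is symmetric about $\Pi$, and so is the smallest ball
containing it. We record these observations.

\begin{proposition}
\label{T:odd}A flat patch in $\Pi$ is silent for $f$ if and only if
$(\partial_\nu+\beta)f$ is odd with respect to $\Pi$. If this holds and
$f\not\equiv0$, then $c\in\Pi$.
\end{proposition}

Thus the hyperplanes of a non-uniqueness set have a common point, which we take
as the origin. If $\beta=0$, nothing more is needed: all of them are silent for
any radial $f$.

\subsection{Compatibility of the reflections}

Let $\beta\neq0$. Denote by $\mathcal{N}$ the set of normals of the patches,
and by $s_\nu$ the reflection $x\mapsto x-2(x\cdot\nu)\nu$. We say that
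$\mathcal{N}$ is \emph{admissible} if there is a finite set
$\Psi\supset\mathcal{N}$ of unit vectors such that
\begin{equation}
\Psi\cap(-\Psi)=\emptyset,\qquad
s_\nu(\Psi\setminus\{\nu\})=\Psi\setminus\{\nu\}\quad\text{for all }
\nu\in\mathcal{N}. \label{E:Psi}
\end{equation}

Suppose that the patches are silent for some $f\not\equiv0$. The function
$F(\zeta)=\int e^{-\zeta\cdot x}f(x)\,dx$ is entire in $\mathbb{C}^d$ and is
not identically zero. By Proposition~\ref{T:odd},
\begin{equation}
(\beta+\zeta\cdot\nu)F(\zeta)=-(\beta-\zeta\cdot\nu)F(s_\nu\zeta),\qquad
\nu\in\mathcal{N}. \label{E:F}
\end{equation}
For a real unit vector $\mu$, let $\ord(\mu)$ be the order of vanishing of $F$
along the complex hyperplane $\zeta\cdot\mu=\beta$. As $\beta\neq0$, different
vectors give different hyperplanes. All of them meet the compact set
$|\zeta|\leq|\beta|$. Since the irreducible components of the zero set of $F$
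form a locally finite family, $\ord(\mu)>0$ for only finitely many $\mu$.
Comparing the orders of the two sides of (\ref{E:F}), we find
\begin{equation}
\ord(\nu)=\ord(-\nu)+1,\qquad\ord(s_\nu\mu)=\ord(\mu)\quad\text{for }
\mu\neq\pm\nu. \notag
\end{equation}
Hence the set $\Psi=\{\mu:\ \ord(\mu)>\ord(-\mu)\}$ is finite, contains
$\mathcal{N}$, and satisfies (\ref{E:Psi}).

Conversely, let $\mathcal{N}$ be admissible, and let $W$ be the group generated
by $s_\nu$, $\nu\in\mathcal{N}$. It permutes the finite set $\Psi\cup(-\Psi)$
and fixes every vector orthogonal to this set, so it is finite. Form the
alternating sum
\begin{equation}
g(x)=\sum_{\sigma\in W}(\det\sigma)\,g_0(\sigma x), \notag
\end{equation}
as is done in~\cite{Kun} for dihedral groups and for coordinate reflections. If
$g_0$ is a small bump near a point with trivial stabilizer, then
$g\not\equiv0$, and $g$ is odd under each $s_\nu$. Put
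\begin{equation}
f=\prod_{\mu\in\Psi}(\beta-\partial_\mu)\,g. \label{E:Bethe}
\end{equation}
For the walls of a Weyl chamber this product is the familiar Bethe
ansatz~\cite{Gaudin,GS}. The function $f$ has compact support, and its Fourier
transform is not identically zero. Furthermore,
\begin{equation}
(\beta+\partial_\nu)f=(\beta^2-\partial_\nu^2)
\prod_{\mu\in\Psi\setminus\{\nu\}}(\beta-\partial_\mu)\,g. \notag
\end{equation}
By (\ref{E:Psi}) the operator on the right commutes with $s_\nu$, so this
function is odd. All the patches are therefore silent, and we have proved

\begin{theorem}
\label{T:flat}Consider a collection of flat patches in $\R^d$. If $\beta=0$, it
is a non-uniqueness set if and only if the hyperplanes of the patches have a
common point. If $\beta\neq0$, it is a non-uniqueness set if and only if these
hyperplanes have a common point and the set of normals is admissible.
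\end{theorem}

Admissibility is a strong restriction.

\begin{corollary}
\label{T:count}An admissible set is linearly independent. In particular, if
$\beta\neq0$, the data on patches of any $d+1$ distinct hyperplanes
determine~$f$.
\end{corollary}

\begin{proof}
Let $S=\{s_\nu:\nu\in\mathcal{N}\}$. By (\ref{E:Psi}), $|S|=|\mathcal{N}|$.
Denote by $\ell$ the word length in $W$ with respect to $S$. A group generated
by a set $S$ of involutions is a Coxeter system if it has the exchange
property~\cite[Theorem 1.5.1]{BB}: whenever $s\in S$ and
$\ell(\sigma s)\leq\ell(\sigma)$, the element $\sigma s$ is obtained by
deleting one letter from any reduced word for $\sigma$.

We verify this property by the usual argument with roots. Let
$\sigma=s_{\nu_1}\cdots s_{\nu_q}$ be a reduced word, and let
$\nu\in\mathcal{N}$. Suppose that $\sigma\nu\in-\Psi$. Apply the letters to
$\nu$ one at a time. By (\ref{E:Psi}), at the step where the vector first
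leaves $\Psi$ we have $s_{\nu_{j+1}}\cdots s_{\nu_q}\nu=\nu_j$. Then
$\sigma s_\nu$ is the original word without its $j$th letter. If instead
$\sigma\nu\in\Psi$, the same reasoning applied to $\sigma s_\nu$ shows that
$\ell(\sigma)<\ell(\sigma s_\nu)$. Thus $(W,S)$ is a finite Coxeter system.

Its geometric representation $Y$ has dimension $|S|$. Conjugates of the
elements of $S$ act on $Y$ as reflections. Since $W$ is finite, the invariant
form on $Y$ is positive definite, and $W$ fixes no non-zero vector of
$Y$~\cite[Sections 5.3 and 6.4]{Hum}. On the other hand, the orbit
$W\mathcal{N}$ is a root system in $\R^d$ of rank
$r=\dim\operatorname{span}\mathcal{N}$. So $W$ is generated by $r$ simple
reflections of this root system~\cite[Section 1.5]{Hum}. Each of them is
conjugate to an element of $S$, and together they fix a subspace of $Y$ of
dimension at least $|S|-r$. Hence $|\mathcal{N}|\leq r$.
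\end{proof}

\section{Non-uniqueness sets in the plane}

By Theorem~\ref{T:straight}, every non-uniqueness set of arcs consists of
segments. In view of Theorem~\ref{T:flat} and Corollary~\ref{T:count}, it only
remains to find the admissible sets in $\R^2$ with one or two elements. A
single vector is admissible, with $\Psi=\mathcal{N}$.

Let $\nu_1$ and $\nu_2$ be linearly independent. Denote by $\theta\in(0,\pi)$
the angle of the wedge for which they are the outer normals, so that the angle
between them is $\pi-\theta$. Put $\mu_j=(\cos j\theta,\sin j\theta)$. In
suitable coordinates
\begin{equation}
\nu_1=\mu_0,\qquad\nu_2=-\mu_{-1},\qquad s_{\nu_1}\mu_j=-\mu_{-j},\qquad
s_{\nu_2}\mu_j=-\mu_{-2-j}. \label{E:dihedral}
\end{equation}

Suppose that the pair is admissible. Then $W$ is finite, and there is a least
integer $N\geq2$ with $N\theta\in\pi\mathbb{Z}$. We claim that $\mu_j$ and
$-\mu_{-1-j}$ belong to $\Psi$ for $0\leq j\leq N-1$. This is true for $j=0$.
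If $j\leq N-2$, then $\mu_j\neq\nu_2$ and $-\mu_{-1-j}\neq\nu_1$. We may
therefore apply $s_{\nu_2}$ to the first vector and $s_{\nu_1}$ to the second,
which gives the claim for $j+1$. In particular, $\Psi$ contains
$\mu_{N-1}=\pm\mu_{-1}$. It also contains $-\mu_{-1}$, so the sign must be
negative. In other words, $N\theta$ is an odd multiple of $\pi$.

Conversely, suppose that $N\theta$ is an odd multiple of $\pi$, with $N$
minimal. Then $\mu_{j+N}=-\mu_j$ and $\nu_2=\mu_{N-1}$. By (\ref{E:dihedral}),
the set $\Psi=\{\mu_0,\dots,\mu_{N-1}\}$ satisfies (\ref{E:Psi}). This
completes the classification.

\begin{theorem}
\label{T:plane}Consider the data $\partial_\nu p+\beta p$ on a non-empty
collection of arcs in $\R^2$.
\begin{enumerate}
\item If $\beta=0$, the collection is a non-uniqueness set if and only if the
arcs lie on straight lines passing through one point.
\item If $\beta\neq0$, the collection is a non-uniqueness set if and only if
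one of the following holds:
\begin{enumerate}
\item the arcs lie on one line and have the same normal;
\item the arcs lie on two intersecting lines, those on each line have the same
normal, and the wedge with these two outer normals has angle $\pi j/N$, where
$j$ and $N$ are coprime and $j$ is odd.
\end{enumerate}
\end{enumerate}
\end{theorem}

For example, detectors on the boundary of a wedge of angle $2\pi/3$, with outer
normals, do not determine $f$ if they record $p$ or if they record
$\partial_\nu p$. They do determine $f$ if they record any one combination
$\partial_\nu p+\beta p$ with $\beta\neq0$. For the angles $\pi/3$, $\pi/2$ and
$3\pi/4$ all three kinds of data fail; for mixed data, invisible functions are
given by (\ref{E:Bethe}).

\section{Concluding remarks}

We have described all collections of arcs in $\R^2$, and of flat patches in
$\R^d$, on which Neumann or mixed data fail to determine the initial pressure.
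We close with some comments on the scope of these results.

\begin{itemize}
\item The smoothness of $f$ is not essential. Condition (\ref{E:Q}) makes sense
for a compactly supported distribution. It is preserved by convolution with a
radial mollifier, which replaces $Q_k$ by a linear combination of
$Q_0,\dots,Q_k$. The non-uniqueness sets for distributions are therefore the
same.

\item Theorem~\ref{T:straight} also applies to a cylindrical detector
$\Gamma\times O$ in $\R^d$, where $\Gamma$ is an arc and $O\subset\R^{d-2}$ is
open and non-empty. If it is silent, then
$(\partial_\nu+\beta)(e^{-\tau|x|^2}*f)$ vanishes on $\Gamma\times\R^{d-2}$ by
analyticity. Take the Fourier transform in the last $d-2$ variables. We find
that $\Gamma$ is silent for the real and imaginary parts of each function
$\hat f(\cdot,\xi)$. So $f=0$ unless $\Gamma$ is straight.

\item General curved surfaces in dimensions $d\geq3$ are not covered by our
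proof, since the counting argument of Section~\ref{S:alg} is specific to
curves. Curved examples do exist there: if $\beta=0$, every cone is silent for
the functions that are radial about its vertex.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AQ} M.~L. Agranovsky and E.~T. Quinto, Injectivity sets for the Radon
transform over circles and complete systems of radial functions,
\emph{J. Funct. Anal.} \textbf{139} (1996), 383--414.

\bibitem{AK} G. Ambartsoumian and P. Kuchment, On the injectivity of the
circular Radon transform, \emph{Inverse Problems} \textbf{21} (2005), 473--485.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter
Groups}, Springer, 2005.

\bibitem{DH1} F. Dreier and M. Haltmeier, Explicit inversion formulas for the
two-dimensional wave equation from Neumann traces, arXiv:1905.03460.

\bibitem{DH2} F. Dreier and M. Haltmeier, Recovering the initial data of the
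wave equation from Neumann traces, arXiv:2008.11043.

\bibitem{DH3} F. Dreier and M. Haltmeier, Photoacoustic inversion formulas
using mixed data on finite time intervals, arXiv:2111.02262.

\bibitem{FGJ} A. Fern\'andez-Bertolin, K. Gr\"ochenig and P. Jaming, From
Heisenberg uniqueness pairs to properties of the Helmholtz and Laplace
equations, arXiv:1711.05520.

\bibitem{FPR} D. Finch, S.~K. Patch and Rakesh, Determining a function from its
mean values over a family of spheres, \emph{SIAM J. Math. Anal.} \textbf{35}
(2004), 1213--1240.

\bibitem{Fischer} G. Fischer, \emph{Plane Algebraic Curves}, American
Mathematical Society, 2001.

\bibitem{Gaudin} M. Gaudin, Boundary energy of a Bose gas in one dimension,
\emph{Phys. Rev. A} \textbf{4} (1971), 386--394.

\bibitem{GS} E. Gutkin and B. Sutherland, Completely integrable systems and
groups generated by reflections, \emph{Proc. Natl. Acad. Sci. USA} \textbf{76}
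(1979), 6057--6059.

\bibitem{Helg} S. Helgason, \emph{The Radon Transform}, 2nd ed., Birkh\"auser,
1999.

\bibitem{Hum} J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups},
Cambridge University Press, 1990.

\bibitem{KK} P. Kuchment and L. Kunyansky, Mathematics of thermoacoustic
tomography, \emph{European J. Appl. Math.} \textbf{19} (2008), 191--224.

\bibitem{Kun} L. Kunyansky, Inversion of the spherical means transform in
corner-like domains by reduction to the classical Radon transform,
arXiv:1502.02640.

\bibitem{LP} V.~Ya. Lin and A. Pinkus, Fundamentality of ridge functions,
\emph{J. Approx. Theory} \textbf{75} (1993), 295--311.

\bibitem{ZMH} G. Zangerl, S. Moon and M. Haltmeier, Photoacoustic tomography
with direction dependent data: an exact series reconstruction approach,
arXiv:1812.09545.

\end{thebibliography}

\end{document}
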